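\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\HM}{\mathfrak{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Reilly-type inequalities for the first eigenvalue cluster]{Sharp Reilly-type inequalities for the first eigenvalue cluster of submanifolds in space forms}
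\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a symmetric, positive definite, divergence-free tensor on a closed $n$-dimensional submanifold of a space form. Chen and Wang proved a Reilly-type bound for the first positive eigenvalue of $L_T=-\dv(T\nabla\,\cdot\,)$ under the condition $2T\le(\tr T)I$. We prove that if $kT\le(\tr T)I$ for an integer $k\ge2$, then the same bound holds for the harmonic mean of the first $k+1$ positive eigenvalues. The number $k+1$ is optimal, and we characterize equality. In particular, Reilly's inequality holds for the harmonic mean of the first $n+1$ positive Laplace eigenvalues, in every space form and every codimension. We also show that the constant $2$ in the condition of Chen and Wang is the exact threshold: for $n\ge3$ and any smaller constant, their inequality fails for embedded hypersurfaces by an arbitrarily large factor.
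\end{abstract}

\maketitle

\section{Introduction}

For $c=0,1,-1$, we write $\R^{N}(c)$ for the Euclidean space, the unit sphere and the hyperbolic space of dimension $N$. Throughout, $x:M\to\R^{n+p}(c)$ is an isometric immersion of a closed connected manifold of dimension $n\ge2$, with $p\ge1$, second fundamental form $A$ and mean curvature vector $\mathbf H$. As in \cite{CW}, eigenvalues are numbered $0=\la_1<\la_2\le\la_3\le\cdots$, with multiplicity. The harmonic mean of the first $m$ positive eigenvalues is
\[
\HM_m=m\Big(\frac1{\la_2}+\cdots+\frac1{\la_{m+1}}\Big)^{-1},\qquad\text{so that}\quad \la_2=\HM_1\le\HM_2\le\HM_3\le\cdots .
\]

The Reilly inequality, due to Reilly \cite{Rei} and, in hyperbolic space, to El Soufi and Ilias \cite{ESI92}, states that
\begin{equation}\label{reilly}
\la_2^{\Delta}\le\frac{n}{V(M)}\int_M(c+|\mathbf H|^2)\,dv .
\end{equation}
Grosjean \cite{Gro} found its analogue for the operators $L_r$ on convex hypersurfaces. Chen and Wang placed both results in a general framework. Given a symmetric positive definite $(1,1)$-tensor $T$ and a local orthonormal frame $\{e_i\}$ on $M$, put
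\[
L_Tf=-\dv(T\nabla f),\qquad H_T=\sum_iA(Te_i,e_i),\qquad T'=(\tr T)I-2T,
\]
\[
\cR_T=\frac1{V(M)}\int_M\Big(c\tr T+\frac{|H_T|^2}{\tr T}\Big)dv .
\]
The immersion is \emph{$T$-minimal} when $H_T\equiv0$.

\medskip
\noindent\textbf{Theorem A} (Theorem 1.1 in \cite{CW}). \emph{If $n>2$, $\dv T=0$ and $T'\ge0$, then $\la_2^{L_T}\le\cR_T$. If moreover $T'>0$ and $H_T\not\equiv0$, equality holds exactly when $\tr T$ is constant and $M$ is $T$-minimal in a geodesic sphere of sectional curvature $\la_2^{L_T}/\tr T$.}
\medskip

Estimates for $L_T$ in Cartan--Hadamard manifolds were later given by Chen and Gui \cite{CGui}. For the Laplacian, \eqref{reilly} has been strengthened so as to involve several eigenvalues. In Euclidean space, $\la_2^\Delta$ may be replaced by the arithmetic mean of the first $n$ positive eigenvalues (Ilias and Makhoul \cite{IM}; see also \cite{DMWXZ}). For all space forms, Chen proved the following.

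\medskip
\noindent\textbf{Theorem B} (Theorem 1.13 in \cite{Che}). \emph{Inequality \eqref{reilly} holds with $\HM_n^\Delta$ in place of $\la_2^\Delta$.}
\medskip

Chen and Gao \cite{CGao} extended Theorem B to ambient spaces with an upper curvature bound. All these results stop at $n$ eigenvalues, whereas the first positive eigenvalue of $\Sp^n$ has multiplicity $n+1$. Sharp bounds for $n+1$ eigenvalues are known in a different setting: Hersch \cite{Her} proved one for metrics on $\Sp^2$, and Wang and Zeng \cite{WZ2} recently did so for the conformal class of a minimal immersion by first eigenfunctions. This suggests two questions.

\medskip
\noindent\textbf{Problem.} How many eigenvalues does $\cR_T$ control, and is the number $n+1$ for the Laplacian? Can the hypothesis $T'\ge0$ in Theorem A be removed, or at least weakened?
\medskip

We answer both. The main result is the following.

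\begin{thm}\label{main}
Let $T$ be a symmetric, positive definite, divergence-free $(1,1)$-tensor on $M^n\to\R^{n+p}(c)$, $n\ge2$. Let $k\ge2$ be an integer such that $kT\le(\tr T)I$. Then the eigenvalues of $L_T$ satisfy
\begin{equation}\label{mainineq}
(k+1)\Big(\frac1{\la_2}+\cdots+\frac1{\la_{k+2}}\Big)^{-1}\le\frac1{V(M)}\int_M\Big(c\tr T+\frac{|H_T|^2}{\tr T}\Big)dv .
\end{equation}
The following are equivalent:
\begin{enumerate}
\item[(a)] equality holds in \eqref{mainineq};
\item[(b)] $\la_2=\cdots=\la_{k+2}=\cR_T$;
\item[(c)] $L_T(\Gamma\circ x)=\la_2\,\Gamma\circ x$ for some conformal map $\Gamma:\R^{n+p}(c)\to\Sp^{n+p}\subset\R^{n+p+1}$.
\end{enumerate}
If $T'>0$ (which is automatic for $k\ge3$), or if $\tr T$ is constant, they are also equivalent to
\begin{enumerate}
\item[(d)] $\tr T$ is constant and $M$ is $T$-minimal in a sphere $\Sigma$ of sectional curvature $\la_2/\tr T$, where $\Sigma$ is a geodesic sphere of $\R^{n+p}(c)$ or, when $c=1$, possibly $\Sp^{n+p}$ itself.
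\end{enumerate}
\end{thm}

\begin{rem}
(1) The case $k=2$ has the hypotheses of Theorem A, and it replaces $\la_2$ by $\HM_3$. The case $T=I$, $k=n$ improves Theorem B to
\begin{equation}\label{laplace}
\HM_{n+1}^\Delta\le\frac{n}{V(M)}\int_M(c+|\mathbf H|^2)\,dv .
\end{equation}
For $n=2$, \eqref{laplace} also follows from \cite[Remark 1.2]{WZ2} and the conformal invariance of the Willmore energy. That invariance is not available for $n\ge3$, where \eqref{laplace} appears to be new even for hypersurfaces of $\R^{n+1}$.

(2) For all $2\le k\le n$ and all $c$, one cannot replace $\HM_{k+1}$ by $\HM_{k+2}$ (Example \ref{ex1}). The theorem becomes false with the geometric mean in place of the harmonic mean (Example \ref{ex2}). When $T'$ is degenerate, equality can hold without (d) (Example \ref{ex3}).

(3) We do not know whether \eqref{laplace} holds for $c\ge0$ with the arithmetic mean of the $n+1$ eigenvalues.
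\end{rem}

Taking for $T$ the Newton transformation $T_r$ (see Section 2.3), we obtain an estimate for $L_r=L_{T_r}$.

\begin{thm}\label{thmLr}
Let $0\le r\le n-2$, and suppose that $r$ is even or that $M$ is a two-sided hypersurface. Assume one of the following:
\begin{enumerate}
\item[(i)] $0<T_r\le S_rI$, and $k=n-r$;
\item[(ii)] $M$ is a two-sided hypersurface with $S_1,\dots,S_{r+1}>0$, $n\ge2r+2$, and $k=\lfloor n/(r+1)\rfloor$.
\end{enumerate}
Then $L_r$ is elliptic and
\[
\HM_{k+1}^{L_r}\le\frac{(n-r)\binom nr}{V(M)}\int_M\frac{cH_r^2+|\mathbf H_{r+1}|^2}{H_r}\,dv .
\]
\end{thm}

\begin{rem}
Condition (i) is the hypothesis of \cite[Theorem 1.3]{CW}, where $\la_2^{L_r}$ alone is estimated. Case (ii) dispenses with the convexity assumed in \cite{Gro} when $n\ge2r+2$. For $r=1$ and $\la_2^{L_1}$, convexity had already been removed in \cite{LW,CW}.
\end{rem}

The answer to the second question is negative in a strong sense.

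\begin{thm}\label{counter}
Let $n\ge3$, $c\in\{0,1,-1\}$, $0<\alpha<1$ and $K>0$. There are an embedded hypersurface $M\cong\Sp^2\times\Sp^{n-2}$ of $\R^{n+1}(c)$ and a smooth, symmetric, positive definite, divergence-free tensor $T$ on $M$ such that $(2-\alpha)T\le(\tr T)I$ and
\[
\la_2^{L_T}>\frac{K}{V(M)}\int_M\Big(\tr T+\frac{|H_T|^2}{\tr T}\Big)dv\ \ge\ K\cR_T .
\]
\end{thm}

Section 2 collects standard formulas. Section 3 proves Theorem \ref{main} and extends the inequality to tensors with nonzero divergence. Section 4 proves Theorem \ref{thmLr}. Section 5 contains the proof of Theorem \ref{counter} and the examples.

Like the proof of Theorem A, our proof starts from a balanced conformal map $\Phi:M\to\Sp^{n+p}$, following \cite{Her,LY,ESI00}. To reach $k+1$ eigenvalues, one needs the energy of the test map in each direction to be at most $V(M)\cR_T/(k+1)$. Wang and Zeng \cite[Lemma 2.6]{WZ2} proved a directional bound of this kind for the Dirichlet energy of the metric induced by $\Phi$. For the energy of $L_T$, their computation produces a term which is linear in the gradient of the conformal factor and has no sign. The new step is to absorb this term by adding to $\Phi$ a projective vector field of the sphere, selected by a minimax argument (Propositions \ref{key} and \ref{minimax}). Cubic corrections of the coordinate functions were also used in \cite{WZ1}, to estimate the deficit in Hersch's inequality on $\Sp^2$.

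\section{Preliminaries and notations}

We put $N=n+p\ge3$. Subscripts $i,j$ on functions and maps denote covariant derivatives in a local orthonormal frame $e_1,\dots,e_n$ of $M$. For $c=\pm1$ we view $\R^N(c)$ as (a component of) the quadric $\ip xx=c$ in Euclidean or Lorentz space of dimension $N+1$.

\subsection{Conformal relations}
Let $h_c$ and $\bar\nabla$ be the metric and the connection of $\R^N(c)$. Let $\Gamma:\R^N(c)\to\Sp^N$ be conformal, that is, $\Gamma^*h_1=e^{2\rho}h_c$ for a smooth function $\rho$. The connection of $e^{2\rho}h_c$ is $\bar\nabla_XY+X(\rho)Y+Y(\rho)X-\ip XY\bar\nabla\rho$. Hence the $\R^{N+1}$-valued map $\Phi=\Gamma\circ x$ satisfies
\begin{equation}\label{hessphi}
\ip{\Phi_i}{\Phi_j}=e^{2\rho}\delta_{ij},\qquad
\Phi_{ij}=d\Gamma\big(A(e_i,e_j)+\rho_ie_j+\rho_je_i-\delta_{ij}\bar\nabla\rho\big)-e^{2\rho}\delta_{ij}\Phi .
\end{equation}
The Schouten tensors of $h_c$ and $e^{2\rho}h_c$ are $\frac c2h_c$ and $\frac12e^{2\rho}h_c$, so their transformation law reads
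\begin{equation}\label{hessrho}
\bar\nabla^2\rho=d\rho\otimes d\rho+\tfrac12\big(c-e^{2\rho}-|\bar\nabla\rho|^2\big)h_c .
\end{equation}
Along $M$ we split $\bar\nabla\rho=\nabla\rho+(\bar\nabla\rho)^\perp$ into tangential and normal parts.

\begin{lem}[\cite{Her,LY,ESI00}]\label{balance}
For each smooth positive function $\varrho$ on $M$, there is a conformal map $\Gamma:\R^N(c)\to\Sp^N$ with $\int_M(\Gamma\circ x)\,\varrho\,dv=0$.
\end{lem}

\subsection{The energy of vector-valued maps}
For smooth maps $F,\tilde F:M\to\R^{N+1}$, let
\[
E(F,\tilde F)=\int_M\sum_{i,j}T_{ij}\ip{F_i}{\tilde F_j}\,dv=\int_M\ip{L_TF}{\tilde F}\,dv .
\]
Let $\{u_l\}_{l\ge1}$ be an orthonormal basis of $L^2(M)$ with $L_Tu_l=\la_lu_l$. Put $a_l=\int_MFu_l\,dv\in\R^{N+1}$, and let $\bar F$ be the mean value of $F$. Then, for each constant symmetric matrix $G$,
\begin{equation}\label{parseval}
\int_M|F-\bar F|^2dv=\sum_{l\ge2}|a_l|^2,\qquad E(F,GF)=\sum_{l\ge2}\la_l\ip{Ga_l}{a_l}.
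\end{equation}

\subsection{Newton transformations}
On a two-sided hypersurface, $S_r=\binom nrH_r$ is the $r$-th elementary symmetric function of the principal curvatures, and $\mathbf H_{r+1}$ is $H_{r+1}$ times the unit normal. Viewing $A$ as the shape operator, one sets $T_0=I$ and $T_r=S_rI-AT_{r-1}$. For even $r$, the quantities $T_r$, $S_r$, $H_r$ and $\mathbf H_{r+1}$ are defined in every codimension. In both situations $T_r$ is symmetric and divergence-free, and
\begin{equation}\label{newton}
\tr T_r=(n-r)S_r=(n-r)\tbinom nrH_r,\qquad H_{T_r}=(n-r)\tbinom nr\mathbf H_{r+1};
\end{equation}
see \cite{CL} or \cite[Section 2.3]{CW}.

\section{Proof of Theorem \ref{main}}

\subsection{The inequality in \eqref{mainineq}}
We begin with two identities, in which $T$ need not be divergence-free. For $\dv T=0$, the second is \cite[Proposition 3.3]{CW}.

\begin{lem}\label{identities}
Let $\Phi=\Gamma\circ x$ be as in Section 2.1, and put $w=e^{2\rho}\tr T$ and $\eta=H_T-(\tr T)(\bar\nabla\rho)^\perp$. Then
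\begin{gather}
L_T\Phi=w(\Phi-Z),\qquad\text{where}\quad wZ=d\Gamma(\eta+\dv T-T'\nabla\rho),\label{id1}\\
w+\frac{|\eta|^2}{\tr T}+\ip{T'\nabla\rho}{\nabla\rho}-2\ip{\dv T}{\nabla\rho}=c\tr T+\frac{|H_T|^2}{\tr T}+2L_T\rho .\label{id2}
\end{gather}
In particular $\ip Z\Phi=0$.
\end{lem}

\begin{proof}
We have $-L_Tf=\sum T_{ij}f_{ij}+df(\dv T)$, so \eqref{id1} follows from \eqref{hessphi}. Since $\rho_{ij}=\bar\nabla^2\rho(e_i,e_j)+\ip{A(e_i,e_j)}{\bar\nabla\rho}$, formula \eqref{hessrho} gives
\[
-2L_T\rho=c\tr T-w-\ip{T'\nabla\rho}{\nabla\rho}-(\tr T)|(\bar\nabla\rho)^\perp|^2+2\ip{H_T}{(\bar\nabla\rho)^\perp}+2\ip{\dv T}{\nabla\rho}.
\]
Completing the square in the normal terms yields \eqref{id2}.
\end{proof}

Now let $T$ and $k$ be as in Theorem \ref{main}, and set
\[
d\sigma=w\,dv,\qquad D=\int_M|Z|^2d\sigma .
\]
Since $\eta$ is normal to $M$ and $0\le T'\le(\tr T)I$,
\[
w|Z|^2=\frac{|\eta|^2+|T'\nabla\rho|^2}{\tr T}\le\frac{|\eta|^2}{\tr T}+\ip{T'\nabla\rho}{\nabla\rho}.
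\]
Integrating \eqref{id2}, we therefore get
\begin{equation}\label{budget}
\sigma(M)+D\le V(M)\,\cR_T .
\end{equation}
We need two more facts. By \eqref{id1}, every smooth $F:M\to\R^{N+1}$ satisfies
\begin{equation}\label{weak}
E(\Phi,F)=\int_M\ip{\Phi-Z}{F}\,d\sigma .
\end{equation}
Also, $kT\le(\tr T)I$, and the vectors $\Phi,e^{-\rho}\Phi_1,\dots,e^{-\rho}\Phi_n$ are orthonormal. So at each point of $M$,
\begin{equation}\label{point}
k\sum_{i,j}T_{ij}\ip{\Phi_i}v\ip{\Phi_j}v\le w\big(|v|^2-\ip\Phi v^2\big)\qquad\text{for all }v\in\R^{N+1}.
\end{equation}

Our test maps are indexed by the symmetric $(N+1)\times(N+1)$ matrices $B$:
\[
F_B=\Phi-B\Phi+\ip{B\Phi}\Phi\,\Phi .
\]
The map $F_B$ depends affinely on $B$, and $\ip{F_B}\Phi\equiv1$. The next proposition is the key estimate. We write $\|\cdot\|$ for the operator norm.

\begin{prop}\label{key}
Let $G=\mu I+P\ne0$, where $\mu\ge0$ and $P$ is a constant positive semidefinite symmetric matrix. For $B=G/(2(k+1)\|G\|)$ we have
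\[
E(F_B,GF_B)\le\Big(\mu+\frac{\tr P}{k+1}\Big)\Big(\sigma(M)+\frac D2\Big).
\]
\end{prop}

\begin{proof}
By homogeneity we may assume $\|G\|=1$. Put
\[
\bar\mu=\mu+\frac{\tr P}{k+1},\qquad\gamma=\ip{G\Phi}\Phi,\qquad\Psi=(G-\gamma I)\Phi .
\]
Then $(k+1)\bar\mu\ge\|G\|=1$, $\ip\Psi\Phi=0$ and $F_B=\Phi-\frac1{2(k+1)}\Psi$. Moreover $\|G-I\|\le1$ and $\|G-\gamma I\|\le1$. We treat in turn the three terms of
\begin{equation}\label{expand}
E(F_B,GF_B)=E(\Phi,G\Phi)-\frac{E(\Phi,G\Psi)}{k+1}+\frac{E(\Psi,G\Psi)}{4(k+1)^2}.
\end{equation}

\emph{The first term.} Here we argue as in \cite[Lemma 2.6]{WZ2}. Apply \eqref{point} to the eigenvectors of $P$, and \eqref{weak} to $P\Phi$. As $\ip Z{P\Phi}=\ip Z\Psi$, this gives
\[
kE(\Phi,P\Phi)\le\int_M\big(\tr P-\ip{P\Phi}\Phi\big)d\sigma,\qquad
E(\Phi,P\Phi)=\int_M\big(\ip{P\Phi}\Phi-\ip Z\Psi\big)d\sigma .
\]
Adding these and using $E(\Phi,\Phi)=\sigma(M)$, we find
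\begin{equation}\label{t1}
E(\Phi,G\Phi)\le\bar\mu\,\sigma(M)-\frac1{k+1}\int_M\ip Z\Psi\,d\sigma .
\end{equation}

\emph{The second term.} Since $\ip\Phi{G\Psi}=|\Psi|^2$, \eqref{weak} gives
\begin{equation}\label{t2}
E(\Phi,G\Psi)=\int_M\big(|\Psi|^2-\ip Z{G\Psi}\big)d\sigma .
\end{equation}

\emph{The third term.} We have $\gamma_i=2\ip\Psi{\Phi_i}$ and $\Psi_i=(G-\gamma I)\Phi_i-\gamma_i\Phi$. In $\ip{\Psi_i}{\Psi_j}$ the two cross terms cancel $\gamma_i\gamma_j$, and so
\[
\ip{\Psi_i}{\Psi_j}=\ip{\Phi_i}{(G-\gamma I)^2\Phi_j}.
\]
Let $U=(G-\gamma I)^2\Phi=(G-\gamma I)\Psi$. Then $U_j=(G-\gamma I)^2\Phi_j-2\gamma_j\Psi$, whence
\[
\ip{\Psi_i}{\Psi_j}=\ip{\Phi_i}{U_j}+4\ip{\Phi_i}\Psi\ip{\Phi_j}\Psi .
\]
We contract with $T_{ij}$ and integrate, using \eqref{weak} for $U$ and \eqref{point} for $v=\Psi$. Since $\ip\Phi U=|\Psi|^2$ and $|U|\le|\Psi|$,
\begin{equation}\label{t3}
E(\Psi,G\Psi)\le E(\Psi,\Psi)\le\int_M\Big(\big(1+\tfrac4k\big)|\Psi|^2+|Z||\Psi|\Big)d\sigma .
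\end{equation}

Insert \eqref{t1}--\eqref{t3} into \eqref{expand}. Because $k\ge2$,
\begin{align*}
(k+1)\big(E(F_B,GF_B)-\bar\mu\,\sigma(M)\big)
&\le\int_M\Big(\ip Z{(G-I)\Psi}-|\Psi|^2+\frac{3|\Psi|^2+|Z||\Psi|}{12}\Big)d\sigma\\
&\le\int_M\Big(\frac{13}{12}|Z||\Psi|-\frac34|\Psi|^2\Big)d\sigma\le\frac{169}{432}D\le\frac D2 .
\end{align*}
The claim follows from $1/(k+1)\le\bar\mu$.
\end{proof}

Next we find a single test map that works for every $G$. Consider the compact convex set
\[
\cG=\Big\{\mu I+P:\ \mu\ge0,\ P=P^{t}\ge0,\ \mu+\frac{\tr P}{k+1}=1\Big\}.
\]
It contains $I$, and it contains $(k+1)\,e\otimes e$ for each unit vector $e$.

\begin{prop}\label{minimax}
There is a smooth map $F:M\to\R^{N+1}$ with $\ip F\Phi\equiv1$ such that $E(F,GF)\le\sigma(M)+D/2$ for all $G\in\cG$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the compact convex set of symmetric matrices with $0\le B\le I$. On $\mathcal B\times\cG$ the function $E(F_B,GF_B)$ is continuous and linear in $G$. It is convex in $B$, since $G\ge0$ and $B\mapsto F_B$ is affine. For a continuous convex-concave function on a product of compact convex sets, minimum and maximum may be interchanged \cite{Sion}. Thus, by Proposition \ref{key},
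\[
\min_{B\in\mathcal B}\max_{G\in\cG}E(F_B,GF_B)=\max_{G\in\cG}\min_{B\in\mathcal B}E(F_B,GF_B)\le\sigma(M)+\frac D2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the inequality \eqref{mainineq}]
By Lemma \ref{balance}, choose $\Gamma$ with $\int_M\Phi\,dv=0$. Let $F$ be as in Proposition \ref{minimax}. In the notation of Section 2.2, put $\Lambda=\sigma(M)+D/2$ and $b_l=\la_l|a_l|^2$. Taking $G=I$ in \eqref{parseval}, and then $G=(k+1)e\otimes e$ with $e$ parallel to $a_l$, we obtain
\[
\sum_{l\ge2}b_l\le\Lambda,\qquad b_l\le\frac\Lambda{k+1}\quad(l\ge2).
\]
Since $\Phi$ has mean zero, $\int_M\ip{F-\bar F}\Phi\,dv=V(M)$. As $|\Phi|=1$, the Cauchy--Schwarz inequality gives $\int_M|F-\bar F|^2dv\ge V(M)$. Therefore
\begin{equation}\label{chain}
V(M)\le\sum_{l\ge2}\frac{b_l}{\la_l}
\le\frac\Lambda{\la_{k+2}}+\sum_{l=2}^{k+2}b_l\Big(\frac1{\la_l}-\frac1{\la_{k+2}}\Big)
\le\frac\Lambda{k+1}\sum_{l=2}^{k+2}\frac1{\la_l}.
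\end{equation}
Together with \eqref{budget}, this yields
\begin{equation}\label{final}
V(M)\,\HM_{k+1}\le\sigma(M)+\frac D2\le V(M)\,\cR_T-\frac D2 ,
\end{equation}
which implies \eqref{mainineq}.
\end{proof}

\subsection{Sufficient conditions for the equality in \eqref{mainineq}}
Clearly (b) implies (a). Since $\la_2\le\HM_{k+1}\le\cR_T$, condition (b) holds as soon as $\la_2=\cR_T$.

Assume (c). In \eqref{id1}, $Z$ is orthogonal to $\Phi$, and $\eta$ is orthogonal to $T'\nabla\rho$. Hence
\begin{equation}\label{eqcond}
e^{2\rho}\tr T=\la_2,\qquad H_T=(\tr T)(\bar\nabla\rho)^\perp,\qquad T'\nabla\rho=0\qquad\text{on }M.
\end{equation}
Integrating \eqref{id2} gives $\la_2=\cR_T$. Thus (c) implies (b).

Assume (d), and let $\kappa$ be the principal curvature of $\Sigma$, with $\kappa=0$ if $\Sigma=\Sp^N$. Then $|H_T|^2=\kappa^2(\tr T)^2$ and $c+\kappa^2=\la_2/\tr T$, so again $\cR_T=\la_2$. Thus (d) implies (b).

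\subsection{Necessary conditions for the equality in \eqref{mainineq}}
We first prove that (a) implies (c). Let $\Phi$ be the balanced map used above. By \eqref{final}, we have $Z\equiv0$ and $\Lambda=\sigma(M)=V(M)\HM_{k+1}$. In particular $L_T\Phi=w\Phi$. By \eqref{t1} and homogeneity, $F=\Phi$ now has the properties stated in Proposition \ref{minimax}. So \eqref{chain} holds for $F=\Phi$, with equality throughout. It follows that, for $l\ge2$,
\begin{equation}\label{eqchain}
a_l=0\ \text{ if }\la_l>\la_{k+2},\qquad b_l=\frac\Lambda{k+1}\ \text{ if }\la_l<\la_{k+2}.
\end{equation}

Suppose that $\la_2<\la_{k+2}$, and let $e=a_2/|a_2|$. Then
\[
\sum_{l\ge2}\la_l\ip{a_l}e^2\le\frac{\Lambda}{k+1}=\la_2\ip{a_2}e^2 ,
\]
so $\ip\Phi e=|a_2|u_2$. Hence $(w-\la_2)u_2=0$. By unique continuation \cite{Aro}, $u_2$ does not vanish on any nonempty open set, and therefore $w\equiv\la_2$. But then $\HM_{k+1}=\sigma(M)/V(M)=\la_2$, contradicting $\la_2<\la_{k+2}$. Thus $\la_2=\la_{k+2}$, and \eqref{eqchain} shows that $L_T\Phi=\la_2\Phi$. This is (c).

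Finally, assume (c), and suppose that $T'>0$ or that $\tr T$ is constant. In either case \eqref{eqcond} shows that $\rho|_M$ and $\tr T$ are both constant. So $\xi=\bar\nabla\rho|_M$ is normal to $M$, and $H_T=(\tr T)\xi$. By \eqref{id2}, the length $\kappa=|\xi|$ satisfies
\[
c+\kappa^2=e^{2\rho}=\la_2/\tr T .
\]
If $\kappa=0$, then $c=1$ and (d) holds with $\Sigma=\Sp^N$.

Let $\kappa>0$. By \eqref{hessrho}, $\bar\nabla_X\xi=-\kappa^2X$ for all $X$ tangent to $M$. Hence $q=\xi+\kappa^2x$ is a constant vector. If $c=0$, then $|x-q/\kappa^2|=1/\kappa$. If $c=\pm1$, then $\ip qx=c\kappa^2$ and $\ip qq=c\kappa^2e^{2\rho}$, so that $q$ is timelike when $c=-1$. In each case $M$ lies in a geodesic sphere $\Sigma$ with normal field $\xi$, principal curvature $\kappa$ and sectional curvature $c+\kappa^2$. As $H_T$ is normal to $\Sigma$, the submanifold $M$ is $T$-minimal in $\Sigma$. This proves (d) and completes the proof of Theorem \ref{main}.\qed

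\subsection{A generalization of Theorem \ref{main}}
The argument allows a density, as well as a nonzero divergence.

\begin{thm}\label{general}
Let $T$ be symmetric and positive definite, with $kT\le(\tr T)I$ for an integer $k\ge2$. Suppose that $\dv T=T'Y$ for a smooth vector field $Y$; this is no restriction if $T'>0$. Then, for every smooth $\varrho>0$, the eigenvalues of the problem $L_Tu=\la\varrho u$ satisfy
\[
\HM_{k+1}\int_M\varrho\,dv\le\int_M\Big(c\tr T+\frac{|H_T|^2}{\tr T}+\ip{T'Y}Y\Big)dv .
\]
\end{thm}

\begin{proof}
Now $wZ=d\Gamma(\eta-T'(\nabla\rho-Y))$, so
\[
w|Z|^2\le\frac{|\eta|^2}{\tr T}+\ip{T'(\nabla\rho-Y)}{\nabla\rho-Y}.
\]
Adding $\ip{T'Y}Y$ to both sides of \eqref{id2} and integrating, we see that $\sigma(M)+D$ is at most the right-hand side in the statement. Propositions \ref{key} and \ref{minimax} still hold, since they use only \eqref{weak}, \eqref{point} and $\ip Z\Phi=0$. Balance $\Phi$ with respect to $\varrho\,dv$ and expand $F$ in eigenfunctions in $L^2(\varrho\,dv)$. Then \eqref{chain} holds with $\int_M\varrho\,dv$ in place of $V(M)$.
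\end{proof}

\section{Application of Theorem \ref{main} to the $L_r$ operator}

We use a consequence of Newton's inequality.

\begin{lem}\label{alg}
Let $1\le r\le n-2$. At a point of a hypersurface where $S_1,\dots,S_{r+1}>0$, we have $0<\frac n{r+1}T_r<(\tr T_r)I$.
\end{lem}

\begin{proof}
Fix a principal curvature $\kappa_i$, and let $s_l$ be the $l$-th elementary symmetric function of the other $n-1$. The corresponding eigenvalue of $T_r$ is $s_r$. It is a standard property of the G\aa rding cone $\{S_1,\dots,S_{r+1}>0\}$ that $s_0,\dots,s_r>0$ there (see \cite{LT}). From $S_{r+1}=s_{r+1}+\kappa_is_r>0$ and Newton's inequality we get
\[
S_r=s_r+\kappa_is_{r-1}>s_r-\frac{s_{r-1}s_{r+1}}{s_r}\ge\Big(1-\frac{r(n-1-r)}{(r+1)(n-r)}\Big)s_r=\frac{n\,s_r}{(r+1)(n-r)}.
\]
It remains to recall that $\tr T_r=(n-r)S_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLr}]
In both cases $k\ge2$ and $0<kT_r\le(\tr T_r)I$. This follows from \eqref{newton} in case (i). In case (ii) it follows from Lemma \ref{alg}, and is trivial if $r=0$. Now apply Theorem \ref{main} to $T_r$, and evaluate $\cR_{T_r}$ by \eqref{newton}.
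\end{proof}

\section{Sharpness of Theorem \ref{main}}

\subsection{Proof of Theorem \ref{counter}}
On a surface, a divergence-free tensor with $(2-\alpha)T\le(\tr T)I$ can grow like $r^{-\alpha}$ near a point while its trace stays integrable. A measure concentrated near that point then has a large spectral gap. We realize such a measure as the volume of a thin tube of variable radius.

Put $m=n-2\ge1$. Fix a smoothly embedded $2$-sphere $\Omega$ in a totally geodesic $\R^3(c)\subset\R^{n+1}(c)$, such that $\Omega$ contains a totally geodesic disc $D_{1/2}$. Here $D_t=\{r<t\}$, in polar coordinates for which the metric is $dr^2/(1-cr^2)+r^2d\phi^2$. Let $\nu_0$ and $A_\Omega$ be the unit normal and the shape operator of $\Omega$ in $\R^3(c)$. Let $\nu_1,\dots,\nu_m$ be constant orthonormal vectors normal to $\R^3(c)$. The letter $C$ will denote positive constants depending only on $n,c,\alpha$ and $\Omega$.

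\medskip
\noindent\textbf{Step 1. Two weights on $\Omega$.}
Let $0<\tau<1/32$. Take a smooth function $\zeta$ with values in $[0,1]$, supported in $[\tau,1/8]$ and equal to $1$ on $[2\tau,1/16]$. Set
\[
a(t)=\exp\Big(\alpha\int_t^\infty\frac{\zeta(s)}s\,ds\Big),\qquad b(t)=(ta(t))'=(1-\alpha\zeta(t))\,a(t).
\]
Then $a=b=1$ for $t\ge1/8$, and
\begin{equation}\label{ab}
(1-\alpha)a\le b\le a,\qquad1\le a(t)\le t^{-\alpha}\ \text{ on }(0,1],\qquad a\ge(32\tau)^{-\alpha}\ \text{ on }[0,\tau].
\end{equation}
We also write $a$ for the function $a(r)$ on $D_{1/2}$, extended by $1$ to $\Omega$.

Let $u_\tau$ be the mean value over $D_\tau$ of a function $u\in C^\infty(\Omega)$. The Poincar\'e inequalities on $D_\tau$ and on $\Omega$, together with \eqref{ab}, give
\[
\int_{D_\tau}(u-u_\tau)^2\le C\tau^{2+\alpha}\int_\Omega a|\nabla u|^2,\qquad
\int_\Omega(u-u_\tau)^2\le\ell\,\tau^{2+\alpha}\int_\Omega a|\nabla u|^2
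\]
for a sufficiently large number $\ell=\ell(\tau)$. Take a smooth radial function $0\le\varphi\le1$, supported in $D_\tau$ and equal to $1$ on $D_{\tau/2}$. Define $f\ge1$ by $f^m=1+\ell\varphi$. Then
\begin{equation}\label{poincare}
\min_{t\in\R}\int_\Omega(u-t)^2f^m\le C\ell\tau^{2+\alpha}\int_\Omega a|\nabla u|^2,\qquad\int_\Omega f^m\ge\ell\tau^2/C .
\end{equation}
From now on $\tau$ and $f$ are fixed, and $\ep>0$ is small depending on them.

\medskip
\noindent\textbf{Step 2. The hypersurface.}
Embed $M=\Omega\times\Sp^m$ as the boundary of a tube about $\Omega$:
\[
x(y,\theta)=\sqrt{1-c\ep^2f^2}\;y+\ep f\sum_{l=0}^m\theta_l\nu_l .
\]
The two factors are orthogonal in the induced metric $g$. Let $\Pi$ be the orthogonal projection onto the tangent space of the factor $\Sp^m$. Over $D_{1/2}$ the vector $\nu_0$ is constant, and $g$ is a warped product:
\[
g=\hat g+\ep^2f^2g_{\Sp^m},\qquad\hat g=(1-c\ep^2f^2)g_\Omega+\frac{\ep^2df^2}{1-c\ep^2f^2}=ds^2+R^2d\phi^2 .
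\]
Here $s$ is the radial arc length and $R=r\sqrt{1-c\ep^2f^2}$. Over $\Omega\setminus D_\tau$ we have $f=1$ and
\[
g=(1-c\ep^2)\,g_\Omega(W\cdot,W\cdot)+\ep^2g_{\Sp^m},\qquad W=I-\frac{\ep\theta_0}{\sqrt{1-c\ep^2}}A_\Omega .
\]
Let $J=\det W$. Then $J=1$ over $D_{1/2}$, and $|J-1|\le C_0\ep$ with $C_0$ depending only on $\Omega$.

\medskip
\noindent\textbf{Step 3. The tensor.}
Fix a smooth function $\chi:\Omega\to[0,1]$ which vanishes near $\overline{D_{1/4}}$ and equals $1$ outside $D_{1/2}$. With $e_1=\partial_s$ and $e_2=R^{-1}\partial_\phi$, define
\[
\hat T=\begin{cases}
f^{-m}\big(a(R)\,e_1\otimes e_1+b(R)\,e_2\otimes e_2\big)&\text{over }D_{1/4},\\[4pt]
I-\dfrac{1-C_0\ep\chi}{J}\,\Pi&\text{over }\Omega\setminus D_{1/4},
\end{cases}
\qquad T=\hat T+\ep^{3/2}I .
\]
Both expressions equal $I-\Pi$ near $r=1/4$, and $a=b$ is constant near $r=0$. Hence $T$ is smooth.

To check that $\dv\hat T=0$, we use the coordinate formula for a symmetric tensor $Q$,
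\[
(\dv Q)_l=\frac1{\sqrt{\det g}}\,\partial_i\big(\sqrt{\det g}\,Q^i_l\big)-\frac12Q^{ij}\partial_lg_{ij}.
\]
Over $D_{1/4}$, the factor $f^{-m}$ cancels the factor $f^m$ in the volume density. We are left with a divergence for $\hat g$:
\[
\dv\hat T=f^{-m}\Big(a'(R)+\frac{a(R)-b(R)}R\Big)\frac{dR}{ds}\,e_1=0 .
\]
Over $\Omega\setminus D_{1/4}$, the metric of the $\Sp^m$ factor does not depend on $y$, and $dv$ is a constant multiple of $J\,dv_\Omega\,d\theta$. The formula therefore gives $\dv(\psi J^{-1}\Pi)=0$ for every function $\psi=\psi(y)$. Thus $\dv T=0$ on $M$.

Over $D_{1/4}$, \eqref{ab} gives $0\le(2-\alpha)\hat T\le(\tr\hat T)I$. Elsewhere the eigenvalues of $\hat T$ are $1$, $1$ and, with multiplicity $m$,
\begin{equation}\label{pressure}
(J-1+C_0\ep\chi)/J\in[0,C\ep],
\end{equation}
so the same inequalities hold. Consequently $T>0$ and $(2-\alpha)T\le(\tr T)I$.

\medskip
\noindent\textbf{Step 4. The curvature integral.}
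The tensors $\hat T$ and $I$ are block diagonal, so $H_T$ involves only the restrictions of $A$ to the two factors. These are bounded by the second fundamental forms, in $\R^{n+1}(c)$, of the slices $\Omega\times\{\theta\}$ and $\{y\}\times\Sp^m$.

As $\ep\to0$, the slices $\Omega\times\{\theta\}$ converge to $\Omega$ in $C^2$, uniformly in $\theta$. So the first restriction is at most $C$, and it tends to $0$ over $D_{1/4}$. The slices $\{y\}\times\Sp^m$ are round spheres of radius $\ep f\ge\ep$, so the second restriction is at most $C/\ep$. Hence the term $\ep^{3/2}I$ contributes at most $C\ep^{1/2}$ to $|H_T|$.

Over $D_{1/4}$ we thus have $H_T\to0$ uniformly, while $\tr T\ge\min f^{-m}$. Elsewhere $|H_T|\le C$ by \eqref{pressure}, while $\tr T\ge2$ and $f=1$. Since $dv=(1+o(1))\,\ep^mf^m\,dv_\Omega\,d\theta$, for small $\ep$ we obtain
\begin{equation}\label{upper}
\int_M\Big(\tr T+\frac{|H_T|^2}{\tr T}\Big)dv\le C\ep^m\int_\Omega a\le C\ep^m .
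\end{equation}
The last constant does not depend on $\tau$, because $a\le r^{-\alpha}$ on $D_{1/2}$.

\medskip
\noindent\textbf{Step 5. The eigenvalue.}
For small $\ep$ and every $u\in C^\infty(M)$,
\[
\ip{T\nabla u}{\nabla u}\ge\frac{1-\alpha}2f^{-m}a\,|\nabla_yu|^2+\ep^{-1/2}f^{-2}|\nabla_\theta u|^2 ,
\]
where the norms on the right are those of $g_\Omega$ and $g_{\Sp^m}$. Let $\bar u(y)$ be the average of $u(y,\cdot)$. Then $|\nabla\bar u|^2$ is at most the average of $|\nabla_yu|^2$. Apply \eqref{poincare} to $\bar u$, and the Poincar\'e inequality of $\Sp^m$ to $u-\bar u$. This gives
\[
\min_{t\in\R}\int_M(u-t)^2dv\le C\big(\ell\tau^{2+\alpha}+\ep^{1/2}\max f^2\big)\int_M\ip{T\nabla u}{\nabla u}\,dv .
\]
For small $\ep$ it follows that $\la_2^{L_T}\ge(C\ell\tau^{2+\alpha})^{-1}$. Also $V(M)\ge\ep^m\ell\tau^2/C$ by \eqref{poincare}. Hence
\[
\la_2^{L_T}\,V(M)\ge\ep^m\tau^{-\alpha}/C .
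\]
Comparing with \eqref{upper}, we obtain the theorem by choosing first $\tau$ and then $\ep$ small enough.\qed

\subsection{Some examples}

\begin{ex}[The number of eigenvalues]\label{ex1}
For $k=n$, a geodesic sphere with $T=I$ has $\cR_T=\la_2=\la_{n+2}<\la_{n+3}$, so $\HM_{n+2}>\cR_T$.

For $2\le k<n$, let $M$ be the product of round spheres of dimensions $k$ and $n-k$ and radii $1/2$ and $\ep$. It lies in a round $(n+1)$-sphere of radius $\sqrt{1/4+\ep^2}$, which we place as a geodesic sphere in $\R^{n+2}(c)$. The parallel tensor $T=I\oplus\ep^{3/2}I$ satisfies $kT\le(\tr T)I$. For each $c$,
\[
\cR_T=\frac{4k^2+(n-k)^2\ep}{k+(n-k)\ep^{3/2}}\longrightarrow4k\qquad(\ep\to0).
\]
The positive eigenvalues coming from the second factor are at least $\ep^{-1/2}$. So for small $\ep$ we have $\la_2=\cdots=\la_{k+2}=4k$ and $\la_{k+3}=8(k+1)$, and therefore $\HM_{k+2}>\cR_T$.
\end{ex}

\begin{ex}[The geometric mean]\label{ex2}
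On $\Sp^2\subset\R^3$ let $Y=y_1^2-y_2^2$, and let $(d_1,d_2,d_3)=(1,-1,0)$. The metric $g_\ep=(1+\ep Y)g_{\Sp^2}$ has area $4\pi$. We have $Yy_i=\frac25d_iy_i+h_i$, where the $h_i$ are spherical harmonics of degree three. For the normalized measure, $\|y_i\|_{L^2}^2=\frac13$ and $\sum_i\|h_i\|_{L^2}^2=\frac4{25}$.

The eigenvalue $2$ is simple in the parity class of $y_i$ under the coordinate reflections. The perturbed eigenfunction is $y_i+\ep h_i/5+O(\ep^2)$, and its eigenvalue $\la$ satisfies
\[
2/\la=1+\tfrac25d_i\ep+\tfrac35\|h_i\|_{L^2}^2\,\ep^2+O(\ep^3)
\]
(compare \cite{WZ1}). Hence $8/(\la_2\la_3\la_4)=1-\frac8{125}\ep^2+O(\ep^3)$. Fix $\ep$ so that $\la_2\la_3\la_4>8$ for $g_\ep$.

In the ball model of $\R^3(-1)$, consider the surfaces $M_s=\{(1-s(1+\ep Y)^{-1/2})\,y:\ y\in\Sp^2\}$. As $s\to0$, their metrics multiplied by $s^2$ converge to $g_\ep$. By conformal invariance, $\int_{M_s}(|\mathbf H|^2-1)\,dv$ equals the Euclidean Willmore energy of $M_s$, which tends to $4\pi$. So $s^{-2}\cR_I\to2$, and $(\la_2\la_3\la_4)^{1/3}>\cR_I$ on $M_s$ for small $s$.
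\end{ex}

\begin{ex}[Equality with nonconstant trace]\label{ex3}
Let $\psi=(\omega_1\omega_2\omega_3\omega_4)^{1/5}$ on the positive orthant of $\Sp^3$. We first construct a smooth $2\pi$-periodic curve $\omega(t)$ in this orthant such that
\begin{equation}\label{curve}
|\omega'|\equiv s,\qquad\omega_j+\omega_j''>0,\qquad\psi(\omega(t))=\psi_0(1+\beta\cos t),
\end{equation}
where $\psi_0,s,\beta$ are positive constants and $s,\beta$ are small.

Take local coordinates $(\psi,y_1,y_2)$ near a regular point $(\psi_0,0,0)$ of $\psi$. Consider curves of the form $(\psi_0(1+\beta\cos t),\ep\cos\phi(t),\ep\sin\phi(t))$ with $\phi(0)=0$. For $\beta=0$, the loop traversed once in time $2\pi$ at constant speed $s_0$ has $\omega',\omega''=O(\ep)$. Fix $\ep$ so small that $\omega_j+\omega_j''>0$ on this loop. For $(\beta,s)$ near $(0,s_0)$, the condition $|\omega'|=s$ is a quadratic equation for $\phi'$. Its positive root defines a smooth differential equation, $2\pi$-periodic in $t$ and $\phi$. When $\beta=0$, the value $\phi(2\pi)$ is strictly increasing in $s$ and equals $2\pi$ at $s_0$. By continuity, for small $\beta>0$ there is $s$ close to $s_0$ with $\phi(2\pi)=2\pi$. The resulting closed curve is $C^2$-close to the loop, so it satisfies \eqref{curve}.

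Let $\kappa^2=1/(2-2s^2)$ and $z^2=1-\kappa^2$. On the $5$-torus $M$ define
\[
\Phi(t,\theta_1,\dots,\theta_4)=\big(ze^{it},\kappa\omega_1(t)e^{i\theta_1},\dots,\kappa\omega_4(t)e^{i\theta_4}\big)\in\Sp^9 .
\]
For $v=(\beta/z,0,\dots,0)$ there is a M\"obius transformation $\Theta$ of $\Sp^9$ whose conformal factor at $y$ is $\sqrt{1-|v|^2}/(1+\ip yv)$. The immersion $x=\Theta\circ\Phi$ induces the metric
\[
u^2\Big(\tfrac12dt^2+\kappa^2\sum_j\omega_j^2\,d\theta_j^2\Big),\qquad u=\frac{\sqrt{1-|v|^2}}{1+\beta\cos t}.
\]
By \eqref{curve}, its volume form is a constant multiple of $dt\,d\theta$. Let $T$ be diagonal in these coordinates, with eigenvalue $u^2/2$ on $\partial_t$ and $u^2\kappa^2\omega_j(\omega_j+\omega_j'')$ on $\partial_{\theta_j}$. Since $\ip\omega{\omega''}=-s^2$, we have $\tr T=u^2$. Hence $T>0$, $T'\ge0$ and $T'\partial_t=0$. Moreover,
\[
L_T=-\partial_t^2-\sum_j\Big(1+\frac{\omega_j''}{\omega_j}\Big)\partial_{\theta_j}^2,\qquad L_T\Phi=\Phi .
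\]
Apply \eqref{id1} with $\Gamma=\Theta^{-1}$. Here $\rho|_M=-\log u$ depends only on $t$, so $\dv T=T'\nabla\rho=0$.

On functions of $t$ alone, $L_T=-\partial_t^2$. On a Fourier mode in $\theta$ with nonzero $j$-th frequency, $L_T\ge-\partial_t^2+1+\omega_j''/\omega_j$. The latter operator has the positive eigenfunction $\omega_j$, so its lowest eigenvalue is $1$. Thus $\la_2=1$, and condition (c) of Theorem \ref{main} holds with $k=2$. Equality is therefore attained in \eqref{mainineq} and in Theorem A, although $\tr T=u^2$ is not constant.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Aro} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{CL} L. Cao and H. Li, \emph{$r$-minimal submanifolds in space forms}, Ann. Global Anal. Geom. 32 (2007), 311--341.

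\bibitem{Che} H. Chen, \emph{Conformal and extrinsic upper bounds for the harmonic mean of Neumann and Steklov eigenvalues}, arXiv:2208.13959.

\bibitem{CGao} H. Chen and Y. Gao, \emph{Extrinsic upper bounds for the harmonic mean of eigenvalues in curved manifolds}, arXiv:2608.26723.

\bibitem{CGui} H. Chen and X. Gui, \emph{Reilly-type inequalities for submanifolds in Cartan--Hadamard manifolds}, arXiv:2206.11164.

\bibitem{CW} H. Chen and X. Wang, \emph{Sharp Reilly-type inequalities for submanifolds in space forms}, arXiv:1806.10826.

\bibitem{DMWXZ} F. Du, J. Mao, Q. Wang, C. Xia and Y. Zhao, \emph{Estimates for eigenvalues of the Neumann and Steklov problems}, arXiv:1902.08998.

\bibitem{ESI92} A. El Soufi and S. Ilias, \emph{Une in\'egalit\'e du type ``Reilly'' pour les sous-vari\'et\'es de l'espace hyperbolique}, Comment. Math. Helv. 67 (1992), 167--181.

\bibitem{ESI00} A. El Soufi and S. Ilias, \emph{Second eigenvalue of Schr\"odinger operators and mean curvature}, Comm. Math. Phys. 208 (2000), 761--770.

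\bibitem{Gro} J.-F. Grosjean, \emph{A Reilly inequality for some natural elliptic operators on hypersurfaces}, Differential Geom. Appl. 13 (2000), 267--276.

\bibitem{Her} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B 270 (1970), A1645--A1648.

\bibitem{IM} S. Ilias and O. Makhoul, \emph{A generalization of a Levitin and Parnovski universal inequality for eigenvalues}, arXiv:1012.0704.

\bibitem{LW} H. Li and X. Wang, \emph{Second eigenvalue of a Jacobi operator of hypersurfaces with constant scalar curvature}, Proc. Amer. Math. Soc. 140 (2012), 291--307.

\bibitem{LY} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982), 269--291.

\bibitem{LT} M. Lin and N. S. Trudinger, \emph{On some inequalities for elementary symmetric functions}, Bull. Austral. Math. Soc. 50 (1994), 317--326.

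\bibitem{Rei} R. C. Reilly, \emph{On the first eigenvalue of the Laplacian for compact submanifolds of Euclidean space}, Comment. Math. Helv. 52 (1977), 525--533.

\bibitem{Sion} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. 8 (1958), 171--176.

\bibitem{WZ1} Z. Wang and Q. Zeng, \emph{Improvements of classical eigenvalue inequalities I: quantitative Hersch-deficit and the joint spectral range on the two-sphere}, arXiv:2609.32443.

\bibitem{WZ2} Z. Wang and Q. Zeng, \emph{Improvements of classical eigenvalue inequalities II: sharp reciprocal sums of minimal immersions}, arXiv:2612.05232.

\end{thebibliography}

\end{document}
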